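# Density measurement of a frozen Rydberg gas via exactly solvable many-body Landau–Zener transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a field sweep through a Förster resonance can give the density of a frozen Rydberg gas without any pair approximation. The existing method, due to Cournol *et al.*, keeps only nearest neighbors and requires three-body effects to be negligible. We identify two observables for which this restriction disappears. A single probe atom in a random gas of density $\eta$ survives the sweep with probability exactly $e^{-\eta\Omega}$, where $\Omega$ depends only on atomic data and on the sweep rate. This holds at any density, for any strength of excitation exchange and for overlapping resonances. Without a probe, the probability that no pair is converted is given exactly by the partition function of classical $r^{-6}$ soft spheres. Neither measurement requires prior knowledge of the sample volume or of the detection efficiency. We also obtain the exact three-body coefficient of the mean conversion, and we bound the finite-sweep error of the probe law uniformly in the number of atoms.

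## 1. Introduction

The density of a Rydberg gas is commonly found by dividing an ion count by a detection efficiency and an excitation volume, both of which are hard to calibrate. Cournol, Robert, Pillet and Vanhaecke [1] avoided both calibrations. Building on [2], they swept an electric field through a Förster resonance and inferred the density from the converted fraction, with a quoted accuracy of 4%. Their model couples each atom to its nearest neighbor only and treats successive crossings as independent. They note that it applies only while effects involving three or more atoms are absent. In this article we derive density laws that need neither approximation.

Many-body effects have been recognized since the first frozen-gas experiments [3,4]. A converted atom exchanges its excitation with other atoms through a coupling comparable to the one that drives the conversion. Frasier, Celli and Blum [5] studied one atom resonant with a random gas at fixed field. They averaged exactly over positions when this exchange is absent, but had to model the exchange approximately. Later studies of hopping in random gases rely largely on numerics [6]. Förster resonances have also been used to calibrate the detection of few-atom samples [7].

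Our starting point is the survival formula of multistate Landau–Zener theory [8–10]. Wubs *et al.* [11] proposed using such a survival probability to measure the integrated coupling of a qubit to a bath. Sun and Sinitsyn [12] discussed the related probability of forming no molecule in a Feshbach sweep. The Poisson average that we use for the probe is the one behind Förster's decay law [13], and it also appears in [5].

To our knowledge, the resulting density laws for the fully interacting gas, the three-body coefficient and the error bounds are new. The work is analytical, and no experiment or simulation is reported.

## 2. The proposed setup

The gas atoms are prepared in a Rydberg state $s$. An electric field is then ramped so that the energy defect of a Förster resonance passes linearly through zero. We consider two schemes.

In the *probe scheme*, the gas contains one additional atom in a state $a$, and the swept resonance is
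$$a+s\leftrightarrow b+p .$$
The gas alone has no resonance in the swept range, but the exchange $sp\leftrightarrow ps$ is always resonant. One records whether the probe is still in $a$. Resonances between two different initial states have been observed in rubidium [3,14] and between rubidium and cesium [15].

In the *single-state scheme*, the preparation and the sweep are those of [1], with the resonance
$$s+s\leftrightarrow p+p' .$$
Both $p$ and $p'$ are exchanged with $s$. One counts the atoms in each state and determines the probability that no conversion took place.

As in [1], the atoms are immobile, decay and electron spin are neglected, and the initial level is nondegenerate. The final states may have any sublevel structure, provided that all channels are swept in the same direction. The sweep is taken as infinitely wide until section 4.3.

## 3. Theoretical model

For fixed positions, the Hamiltonian of the whole sample is a finite Hermitian matrix
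$$H(t)=K+tB ,$$
where $B$ is diagonal in the basis of product states. The matrix $K$ contains the conversion terms, all exchange terms, the sublevel splittings and any static level shifts. The slope $B_{00}$ of the initial state $|0\rangle$ is strictly larger, or strictly smaller, than every other slope.

Under this condition, the probability of remaining in $|0\rangle$ from $t=-\infty$ to $t=+\infty$ is
$$\exp\Big[-\frac{2\pi}{\hbar}\sum_{k\neq0}\frac{|K_{k0}|^2}{|B_{00}-B_{kk}|}\Big]. \tag{1}$$
This is the Brundobler–Elser formula [9], derived in [10]. When all the other slopes are equal it is the Demkov–Osherov result [8]. It does not require separated crossings, and it holds whatever the couplings among the states $k\ne0$.

The only states coupled directly to $|0\rangle$ are those in which one pair has been converted, and different pairs give orthogonal states. Expression (1) therefore factorizes exactly. A pair with separation $\mathbf r$ contributes a factor $1-P(\mathbf r)$, where
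$$P(\mathbf r)=1-e^{-\gamma(\mathbf r)},\qquad \gamma(\mathbf r)=\frac{2\pi}{\hbar}\sum_c\frac{|U_c(\mathbf r)|^2}{\alpha_c}=\frac{R(\hat{\mathbf r})^6}{r^6}. \tag{2}$$
Here $c$ labels the final channels, $U_c$ is the dipole-dipole matrix element, and $\alpha_c>0$ is the rate at which the energy defect is swept. With the substitution $u=r^3$ and the integral $\int_0^\infty(1-e^{-A^2/u^2})\,du=\sqrt\pi A$, we obtain the capture volume
$$\Omega=\int P(\mathbf r)\,d^3r=\frac{4\pi^{3/2}}{3}\,\overline{R^3},\qquad x\equiv\eta\Omega , \tag{3}$$
where the bar denotes the angular average.

As an example, let both atoms make $s\to p$ transitions, with radial dipole matrix elements $\mu,\mu'$ and a common rate $\alpha$. The sum over sublevels gives $\frac19\mathrm{Tr}(1-3\hat{\mathbf r}\hat{\mathbf r})^2=\frac23$. Then $R$ is isotropic:
$$R^6=\nu\,\frac{4\pi}{3\hbar\alpha}\Big(\frac{\mu\mu'}{4\pi\epsilon_0}\Big)^2 .$$
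Here $\nu=1$ for the probe, and $\nu=2$ in the single-state scheme, where either atom may end in $p$.

Consider first the probe, placed at the origin. The accessible states are $|0\rangle$ and those with the probe in $b$ and one gas atom in $p$. The probe is thus in $a$ if and only if the whole sample is in $|0\rangle$. By (1) and (2), its survival probability averaged over the positions is
$$S=\Big\langle\prod_j\big[1-P(\mathbf r_j)\big]\Big\rangle . \tag{4}$$
Let the positions be Poisson distributed, as in [1], with density $\eta(\mathbf r)$ and mean number $\bar N$. Then
$$S=e^{-\bar N}\sum_{N\ge0}\frac1{N!}\Big[\int\eta\,(1-P)\,d^3r\Big]^N=\exp\Big[-\int\eta(\mathbf r)P(\mathbf r)\,d^3r\Big].$$
For a large uniform sample this is our main result:
$$\boxed{\,S=e^{-\eta\Omega}\,} \tag{5}$$
Exchange affects where the $p$ excitation ends up, but it has no effect on $S$ at any order in the density.

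In the single-state scheme every pair contributes to (1). In a volume $V$, with $\bar N=\eta V$, the probability of no conversion is
$$\boxed{\,P_0=e^{-\bar N}\sum_{N\ge0}\frac{\eta^N}{N!}\int_{V^N}e^{-\sum_{i<j}\gamma(\mathbf r_{ij})}\,d^{3N}r=e^{-\bar N}\,\Xi(\eta)\,} \tag{6}$$
The function $\Xi$ is the grand partition function of a classical gas with activity $\eta$ and reduced pair potential $(R/r)^6$. Equation (6) also holds to all orders in the density and in the exchange.

## 4. Results and discussion

### 4.1 Probe scheme

Equation (5) gives $\eta=-\ln S/\Omega$. If $a$ and $b$ are detected with equal efficiency, $S$ is the fraction of detected probes found in $a$. Alternatively, one can count only $a$ at two sweep rates. The ratio of the mean counts is $e^{-\eta(\Omega_2-\Omega_1)}$, from which any rate-independent efficiency cancels. Since at most one probe is counted per shot, the detector need not be linear.

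The measurement is local. Suppose that the density equals $\eta$ within a distance $L$ of the probe and does not exceed $\eta$ elsewhere. For isotropic $R$, the inequality $P\le\gamma$ shows that the relative error on $\eta$ is at most $(R/L)^3/\sqrt\pi$. This is about $10^{-5}$ for $R=14\ \mu$m and $L=0.5$ mm.

With $M\gg1$ detected probes, binomial statistics give
$$\frac{\delta\eta}{\eta}=\frac{\sqrt{e^x-1}}{x\sqrt M}. \tag{7}$$
The minimum is $1.24/\sqrt M$, at $x=1.59$, so $1.6\times10^4$ detections give a statistical error of 1%. At this optimum the capture volume holds more than one atom on average, which is outside the regime of isolated pairs. One probe yields less signal per shot than the method of [1]. In return, there is no many-body error to correct.

Equation (4) also covers correlated gases, provided that the probe is placed independently of the gas. For numbers $P_j\in[0,1]$,
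$$\sum_jP_j-\sum_{i<j}P_iP_j\le1-\prod_j(1-P_j)\le\sum_jP_j .$$
Averaging over any homogeneous gas whose pair correlation function is at most $g_{\max}$ gives
$$x-\tfrac12\,g_{\max}x^2\le1-S\le x . \tag{8}$$
A fast sweep therefore gives the density to a relative accuracy $g_{\max}x/2$, with no model of the correlations.

Weak blockade can be treated at any $x$. Suppose that a translation-invariant rule removes a fraction $f$ of the atoms from a Poisson gas. This raises the product in (4) by at most the sum of the removed $P_j$. With $x'=x/(1-f)$, it follows that
$$e^{-x'}\le S\le e^{-x'}+fx' . \tag{9}$$

### 4.2 Single-state scheme

At fixed $\bar N$ and sample shape, $P_0$ increases strictly with the sample size, because a dilation reduces every $\gamma(\mathbf r_{ij})$. The two numbers $P_0$ and $\bar N$ therefore determine the density uniquely. For a large sample and isotropic $R$, appendix 6.1 gives
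$$-\frac{2\ln P_0}{\bar N}=x-cx^2+\mathcal R,\qquad c=1-\frac{B_3}{4B_2^2}\simeq0.899, \tag{10}$$
with $|\mathcal R|\le4.4\,x^3$ for $x\le1/e$. Here $B_2=\Omega/2\simeq3.712R^3$ and $B_3\simeq5.552R^6$ are the virial coefficients of $r^{-6}$ soft spheres [16]. Higher terms follow from the higher virial coefficients.

No prior detector calibration is needed. Let each atom be detected independently with unknown efficiency $\epsilon$. A shot with $n$ conversions contains exactly $n$ atoms in $p$ and $n$ in $p'$. Given $n$, the counts $k$ and $k'$ in these states are independent binomial variables, so
$$\langle(k-k')^2\rangle=2(1-\epsilon)\langle k\rangle,\qquad P_0=\big\langle(1-1/\epsilon)^k\big\rangle . \tag{11}$$
The first identity is an analogue of Klyshko's twin-photon calibration [17]. It gives $\epsilon$, and hence $\bar N$ from the total count. The second follows by setting $z=1-1/\epsilon$ in the generating function $(1-\epsilon+\epsilon z)^n$. The quantity averaged has modulus at most one when $\epsilon\ge1/2$.

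A measurable $P_0$ requires $\bar Nx$ to be at most a few. This scheme is thus suited to small samples, for which the finite-volume integrals of (6) should be used.

The quantity measured in [1] is instead the mean converted fraction $Y=2\langle n\rangle/\bar N$. Appendix 6.2 shows that its first two density coefficients are those of (10), namely $x-cx^2$, whatever the exchange couplings. For the same pair probability, the nearest-neighbor formula of [1] expands as
$$Y_{\rm nn}=x-\frac{x^2}{\pi}\Big[\ln\frac{\sqrt\pi}{x}+\frac32(1-\gamma_E)\Big]+O(x^3), \tag{12}$$
where $\gamma_E$ is Euler's constant. It has the correct leading term, but a logarithm replaces the exact three-body coefficient.

For $Y$, unlike $P_0$, we have not bounded the higher orders uniformly in the volume. We therefore do not propose a corrected value for the density reported in [1].

### 4.3 Finite sweeps

Close pairs of gas atoms have large exchange energies, which may lie outside the swept range. We must therefore check that (5) does not require a sweep that widens with the sample size.

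Take a common rate $\alpha$, and measure energies in units of $\sqrt{\hbar\alpha}$ and times in units of $\sqrt{\hbar/\alpha}$. The probe Hamiltonian becomes
$$H(t)=t\,|0\rangle\langle0|+|v\rangle\langle0|+|0\rangle\langle v|+H_1 , \tag{13}$$
where $H_1$ acts on the converted states and $v$ is a vector in their span. Let $S_T$ be the survival probability for a sweep from $-T$ to $T$. Appendices 6.3 and 6.4 prove three statements. The first two assume $\|H_1\|\le\Lambda<T$ and use $D=T-\Lambda$.

**(a)** If preparation and detection address the eigenstates of $H(\mp T)$ that connect to $|0\rangle$ far from resonance, then for every configuration
$$|S_T-S|\le\frac{11}{4D^2}. \tag{14}$$

**(b)** If they address the bare state $|0\rangle$, then for any gas of mean density at most $\eta$ the averaged probabilities satisfy
$$|S_T-S|\le\frac{2(1+x)}{D}. \tag{15}$$

**(c)** In a Poisson gas no such $\Lambda$ exists. Let $H_1$ consist of bounded single-atom energies and dipolar exchange. Then, for bare states, $S_T\to S$ as $T\to\infty$, uniformly in the size and shape of the sample.

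A finite $\Lambda$ is provided by a minimum interatomic distance, whose effect on the statistics is covered by (8) and (9). As an illustration, a sweep over $\pm1$ GHz in $2\ \mu$s has $T\simeq79$. If $D\ge50$, (14) limits the finite-sweep error on $\eta$ to 0.35% at the optimum of (7). Bound (15) is much weaker, so a sub-percent measurement with sudden switching should be checked by varying $T$.

## 5. Conclusion

The restriction of Landau–Zener density measurements to isolated pairs can be removed by measuring the survival of the initial many-body state. With one probe atom, the calibration curve is the exponential (5). With the preparation and sweep of [1], it is the classical partition function (6). Both laws include all neighbors, excitation exchange and overlapping resonances, and both keep the independence from volume and detector calibrations that motivated [1].

The laws are exact within the model of section 2. Atomic motion, blackbody transitions, spin-changing couplings, neighboring resonances and the accuracy of the dipole matrix elements must still be assessed in each experiment. Several probes in the same sample would raise the count rate, but their individual survival probabilities are not given by (1).

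## 6. Appendices

### 6.1 Probability of no conversion

The Mayer expansion reads $\ln\Xi=V\sum_{k\ge1}b_k\eta^k$ with $b_1=1$. Here $k!\,Vb_k$ is the integral over $V^k$ of the sum of all connected graphs on $k$ points, each edge carrying a factor $-P_{ij}$. For a nonnegative pair potential, the tree bound [18] states that, in any volume,
$$|b_k|\le\frac{k^{k-2}}{k!}\,\Omega^{k-1}.$$
The series thus converges uniformly in $V$ for $x\le1/e$, and (6) gives
$$-\frac{2\ln P_0}{\bar N}=-2\sum_{k\ge2}b_k\eta^{k-1}.$$

Since $P$ is integrable, dominated convergence gives, as the sample is dilated,
$$b_2\to-\frac\Omega2,\qquad b_3\to\frac{3\Omega^2-\tau}{6},\qquad \tau=\iint P_{12}P_{13}P_{23}\,d^3r_2\,d^3r_3 .$$
By definition $\tau=3B_3$, so $c=1-\tau/(3\Omega^2)=1-B_3/(4B_2^2)$.

The terms with $k\ge4$ are bounded by $2\sum_{k\ge4}k^{k-2}x^{k-1}/k!$. The ratio of this sum to $x^3$ increases with $x$. Using $\sum_{k\ge1}k^{k-2}e^{-k}/k!=1/2$, the ratio at $x=1/e$ equals $e^4-2e^3-e^2-e<4.4$. This proves (10).

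### 6.2 Mean conversion

Let $n(X)$ be the mean number of conversions when only the atoms of a set $X$ are present. Define cluster terms by
$$u(X)=\sum_{X'\subseteq X}(-1)^{|X|-|X'|}n(X'),\qquad\text{so that}\qquad n(X)=\sum_{X'\subseteq X}u(X').$$
The Poisson average is
$$\langle n\rangle=\sum_{k\ge2}\frac{\eta^k}{k!}\int_{V^k}u\;d^{3k}r .$$
It converges in any finite volume, since $|u|\le k2^k$ for $k$ atoms.

Two or three atoms allow at most one conversion. For them, $n$ equals one minus the survival probability (1), including all exchange effects. Hence $u(1,2)=P_{12}$, and
$$u(1,2,3)=-P_{12}P_{13}-P_{12}P_{23}-P_{13}P_{23}+P_{12}P_{13}P_{23}.$$
These are minus the connected-graph sums of appendix 6.1. The first two terms of $Y$ are therefore $-2b_2\eta-2b_3\eta^2$, as stated.

The nearest-neighbor model gives $1-Y_{\rm nn}=\int_0^\infty e^{-y-\sigma^2/y^2}dy$, with $\sigma=x/\sqrt\pi$. Its Mellin representation, along a vertical line with $\mathrm{Re}\,z>0$, is
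$$1-Y_{\rm nn}=\frac1{2\pi i}\int\Gamma(z)\,\Gamma(1+2z)\,\sigma^{-2z}dz .$$
The residues at $z=0,-\frac12,-1$ are $1$, $-\sqrt\pi\sigma$ and $\sigma^2[\frac32(1-\gamma_E)-\ln\sigma]$. The next pole is simple and lies at $z=-\frac32$. This gives (12).

### 6.3 Finite sweep with bounded exchange

In this appendix $S$ and $S_T$ refer to one configuration until an average is taken. Put $W=\|v\|$, so that $S=e^{-2\pi W^2}$ and $2\pi W^2=\sum_j\gamma(\mathbf r_j)$. Let $G$ be the propagator. The angle
$$d(\psi,\phi)=\arccos\frac{|\langle\psi|\phi\rangle|}{\|\psi\|\,\|\phi\|}$$
is a unitarily invariant metric on rays. For the prepared state $\phi_-$ and the detected state $\phi_+$, define
$$\theta_\pm=\limsup_{T'\to\infty}\,d\big(G(\pm T',\pm T)\phi_\pm,\,|0\rangle\big).$$
The triangle inequality gives
$$\big|\arccos\sqrt{S_T}-\arccos\sqrt S\,\big|\le\theta_++\theta_- , \tag{16}$$
and hence $|S_T-S|\le\sin\theta_++\sin\theta_-$. Reversing time maps (13) to the same form with $H_1\to-H_1$ and $v\to-v$. It therefore suffices to bound $\theta_+$.

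*Proof of (a).* For $t\ge T$, the top eigenvalue $\lambda(t)$ is at least $t$. By interlacing, all other eigenvalues are at most $\Lambda$, so the gap satisfies $g\ge t-\Lambda$.

For an isolated simple eigenvalue and $\ddot H=0$, Theorem 3 of [19] bounds the norm distance between the evolved and instantaneous projectors. The bound is the sum of the two endpoint values of $\|\dot H\|/g^2$, plus $7\int\|\dot H\|^2g^{-3}dt$. For rank-one projectors this distance is $\sin d$. Subtracting $t/2$ from $H$ makes $\|\dot H\|=1/2$, so
$$\sin\theta_\pm\le\frac1{2D^2}+\frac7{8D^2}=\frac{11}{8D^2}.$$
This proves (14).

*Proof of (b).* Take a trial vector $\phi(t)=|0\rangle+w(t)$, with $w$ orthogonal to $|0\rangle$ and $w(\infty)=0$. Write $(i\partial_t-H)\phi=\zeta\phi+\rho$, where $\zeta(t)$ is any scalar. The ray of $G(T,t)\phi(t)$ moves at a speed of at most $\|\rho\|/\|\phi\|\le\|\rho\|$. Since $d(\phi,|0\rangle)=\arctan\|w\|$, for the bare state we have
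$$\theta_+\le\|w(T)\|+\int_T^\infty\|\rho\|\,dt . \tag{17}$$

Choose $w=(\lambda-H_1)^{-1}v$. Then $\phi$ is the top eigenvector and $\rho=i\dot w$. Because $\lambda$ increases with $t$,
$$\|w(T)\|\le\frac WD,\qquad\int_T^\infty\|\dot w\|\,dt\le\int_T^\infty\frac{W\,d\lambda}{(\lambda-\Lambda)^2}=\frac WD .$$
Thus (16) gives $|\sqrt{S_T}-\sqrt S|\le4W/D$, and so
$$|S_T-S|\le\frac{8We^{-\pi W^2}}{D}+\min\Big(1,\frac{16W^2}{D^2}\Big).$$
The first term is at most $8/(D\sqrt{2\pi e})<2/D$. The second is subadditive in the contributions of the atoms, so its average is at most
$$\eta\int\min\Big(1,\frac{8\gamma(\mathbf r)}{\pi D^2}\Big)d^3r=\frac{4\sqrt2}{\pi}\,\frac xD<\frac{2x}{D}.$$
This proves (15).

### 6.4 Finite sweep in a Poisson gas

Let $m(y)$ be the squared norm of the projection of $v$ on the eigenstates of $H_1$ with energies $|E|>y$. Suppose first that
$$m(y)\le Z/y\quad\text{for all }y\ge1 . \tag{18}$$

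Introduce the Fresnel function
$$F(u)=ie^{iu^2/2}\int_u^\infty e^{-is^2/2}ds=i\int_0^\infty e^{-ius-is^2/2}ds ,$$
which satisfies $iF'=1-uF$. For $u>0$, rotating the last contour by $-\pi/2$ gives $|F|\le1/u$, and rotating it by $-\pi/4$ gives $|F|\le\sqrt{\pi/2}$. The complete Fresnel integral has modulus $\sqrt{2\pi}$, so $|F|\le\sqrt{2\pi}+\sqrt{\pi/2}<4$ for all real $u$.

Choose $w=F(t-H_1)v$, which obeys $i\dot w=(H_1-t)w+v$. Substitution in (13) gives $\zeta=-t-\langle v|w\rangle$ and $\rho=\langle v|w\rangle\,w$. For $t\ge2$, splitting the spectrum at $|E|=t/2$ gives
$$|\langle v|w\rangle|\le\frac{2W^2+8Z}{t},\qquad\|w\|\le\frac{2W+6\sqrt Z}{\sqrt t}.$$
By (17), for $T\ge2$,
$$\theta_\pm\le\frac{(2W+6\sqrt Z)(1+4W^2+16Z)}{\sqrt T}. \tag{19}$$

It remains to bound $W$ and $Z$ independently of the sample. Regard every sample as the restriction of one infinite Poisson gas. Write $v=\sum_kv_k$, where $v_k$ is the component in which atom $k$ is converted. These components are orthogonal. There are constants $\kappa$, $J$ and $h_0$ such that, in every sample,
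$$\|v_k\|\le\frac\kappa{r_k^3},\qquad\|H_1v_k\|\le h_k\|v_k\|,\qquad h_k=h_0+J\Big(\sum_{j\ne k}r_{jk}^{-6}\Big)^{1/2}.$$
From here on, all sums run over the infinite gas. In particular $W^2\le\kappa^2\sum_kr_k^{-6}$. Splitting $v$ at the radius $r_k=y$, in any fixed unit of length, we find
$$\sqrt{m(y)}\le\kappa\Big(\sum_{r_k>y}r_k^{-6}\Big)^{1/2}+\frac\kappa y\sum_{r_k\le y}h_kr_k^{-3}.$$
Hence (18) holds with
$$\sqrt Z=\kappa\Big(\sum_kr_k^{-5}\Big)^{1/2}+\kappa\sum_kh_kr_k^{-7/2}.$$

These sums are almost surely finite. Only finitely many atoms have $r_k<1$. Over the others, the sums of $r_k^{-6}$ and $r_k^{-5}$ have finite means.

For the last sum, recall that the other atoms seen from a given atom of a Poisson gas are again Poisson distributed. By (3) and (5), $\sum_jr_{jk}^{-6}$ has a Laplace transform of the form $e^{-C\sqrt s}$. It is therefore a stable variable of index $1/2$, with finite moments of every positive order below $1/2$. Thus $\langle h^{9/10}\rangle$ is finite, and
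$$\Big\langle\Big(\sum_{r_k>1}h_kr_k^{-7/2}\Big)^{9/10}\Big\rangle\le\eta\,\langle h^{9/10}\rangle\int_{r>1}r^{-63/20}\,d^3r<\infty .$$

By (16) and (19), $|S_T-S|\le\min(1,A/\sqrt T)$, where the random variable $A$ is almost surely finite and is the same for all samples. Dominated convergence proves (c).

## References

[1] A. Cournol, J. Robert, P. Pillet and N. Vanhaecke, *Accurate density measurement of a cold Rydberg gas via non collisional two-body transitions*, arXiv:1801.05228 (2018).

[2] N. Saquet *et al.*, Phys. Rev. Lett. **104**, 133003 (2010).

[3] W. R. Anderson, J. R. Veale and T. F. Gallagher, Phys. Rev. Lett. **80**, 249 (1998).

[4] I. Mourachko *et al.*, Phys. Rev. Lett. **80**, 253 (1998).

[5] J. S. Frasier, V. Celli and T. Blum, Phys. Rev. A **59**, 4358 (1999); see also arXiv:cond-mat/0104551.

[6] F. Robicheaux and N. M. Gill, arXiv:1401.4776; T. Scholak, T. Wellens and A. Buchleitner, arXiv:1409.5625.

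[7] I. I. Ryabtsev, D. B. Tretyakov, I. I. Beterov and V. M. Entin, arXiv:quant-ph/0701153; D. B. Tretyakov *et al.*, arXiv:0810.5427.

[8] Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP **26**, 916 (1968).

[9] S. Brundobler and V. Elser, J. Phys. A **26**, 1211 (1993).

[10] A. V. Shytov, Phys. Rev. A **70**, 052708 (2004); B. E. Dobrescu and N. A. Sinitsyn, J. Phys. B **39**, 1253 (2006).

[11] M. Wubs, K. Saito, S. Kohler, P. Hänggi and Y. Kayanuma, Phys. Rev. Lett. **97**, 200404 (2006).

[12] C. Sun and N. A. Sinitsyn, arXiv:1508.01213.

[13] Th. Förster, Z. Naturforsch. A **4**, 321 (1949).

[14] C. S. E. van Ditzhuijzen *et al.*, Phys. Rev. Lett. **100**, 243201 (2008).

[15] S. Anand *et al.*, Nature Phys. **20**, 1744 (2024).

[16] R. J. Wheatley, J. Phys. Chem. B **109**, 7463 (2005); N. S. Barlow, A. J. Schultz, S. J. Weinstein and D. A. Kofke, J. Chem. Phys. **137**, 204102 (2012).

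[17] D. N. Klyshko, Sov. J. Quantum Electron. **10**, 1112 (1980).

[18] J. Groeneveld, Phys. Lett. **3**, 50 (1962); O. Penrose, in *Statistical Mechanics: Foundations and Applications*, ed. T. A. Bak (Benjamin, 1967).

[19] S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).
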